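\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\ra}{\mathrm{raSLE}}
\newcommand{\Wd}{\mathrm{Weld}}
\newcommand{\Md}{\mathcal{M}^{\mathrm{disk}}}
\newcommand{\Mc}{\mathsf{M}^{\mathrm{ch}}}
\newcommand{\Mr}{\mathsf{M}^{\mathrm{ra}}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\let\Im\undefined \DeclareMathOperator{\Im}{Im}
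\let\Re\undefined \DeclareMathOperator{\Re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Radial conformal welding from chordal conformal welding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang and Yu proved that gluing two sides of a quantum triangle gives a Liouville quantum disk with one bulk and one boundary insertion, decorated by an independent radial SLE. We give a shorter proof for the same range of weights. Radial SLE is locally a chordal SLE weighted by the Schramm--Wilson martingale, and the conformal factor in this martingale is the one produced by the bulk insertion. Chordal identities can therefore be carried over to the radial setting, for the field and the curve at once. No radial flow lines, quantum cones or resampling characterizations are needed.
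\end{abstract}

\tableofcontents

\section{Introduction}
Schramm--Loewner evolution (SLE) and Liouville quantum gravity (LQG) are tied together by conformal welding. Sheffield~\cite{She16} found that gluing two LQG surfaces by boundary length leaves an SLE curve as the seam, and the mating-of-trees theory~\cite{DMS21} was built on this fact. A version for two-pointed disks of finite area was proved in~\cite{AHS23}. These disks can be described by the Liouville field~\cite{HRV18,AHS24}, which led to a chordal welding theorem for three-pointed surfaces called quantum triangles~\cite{ASY22}.

Ang and Yu~\cite{AY24} proved the radial counterpart, in which a quantum triangle is glued to itself. Variants of their theorem were used to compute exponents for conformal loop ensembles~\cite{ASYZ24,LSYZ24}, and the theorem is an input to the construction of quantum Loewner evolution in~\cite{AM26}. In this paper we give a simpler proof of it, by reweighting the chordal results.

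\subsection{Quantum triangles}
Fix $\gamma\in(0,2)$ and set
\[
\kappa=\gamma^2,\qquad Q=\frac\gamma2+\frac2\gamma,\qquad \beta(W)=\gamma+\frac{2-W}\gamma,\qquad \Delta_\alpha=\frac\alpha2\Big(Q-\frac\alpha2\Big).
\]
A quantum surface is a domain with a field $\phi$, modulo the coordinate changes $f\bullet\phi=\phi\circ f^{-1}+Q\log|(f^{-1})'|$. We use probabilistic language for infinite measures, and write $\propto$ for equality up to a constant in $(0,\infty)$. Normalizing constants play no role here and are omitted from the definitions. The Liouville field measures $\LF$ on the upper half-plane $\bbH$ are recalled in Section~\ref{sec:LF}.

Let $\Md_2(W)$ be the law of the two-pointed quantum disk of weight $W>0$~\cite{DMS21,AHS23}. For $W\ge\frac\kappa2$ it is simply connected. For $W<\frac\kappa2$ it is a \emph{chain} of \emph{beads}: sample $T$ from Lebesgue measure on $(0,\infty)$, and concatenate the points of a Poisson process of intensity $1_{[0,T]}dt\times\Md_2(\kappa-W)$.

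For $W_1,W_2,W_3>\frac\kappa2$, let $\QT(W_1,W_2,W_3)$ be the law of $(\bbH,\phi,\infty,0,1)$, where $\phi$ is sampled from $\LF^{(\beta(W_1),\infty),(\beta(W_2),0),(\beta(W_3),1)}$. Weights equal to $\frac\kappa2$ are defined by a limit~\cite[Section 2.5]{ASY22}. For general positive weights, take a triangle with weights $W_i\vee(\kappa-W_i)$, which we call the \emph{core}. Whenever $W_i<\frac\kappa2$, attach an independent chain from $\Md_2(W_i)$ to its $i$th vertex, and move that vertex to the far end of the chain. We call the resulting vertices $a_1,a_2,a_3$, and the beads of the $i$th chain the \emph{beads at $a_i$}. We write $\QT(W_1,W_2,W_3;\ell_{12},\ell_{13})$ for the disintegration over the quantum lengths of the sides $a_1a_2$ and $a_1a_3$, and $\Md_2(W;\ell,\ell')$ for the disintegration over the two side lengths of a disk.

\subsection{Radial conformal welding for quantum triangles}
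Let $\Md_{1,1}(W,W+2)$ be the law of $(\bbH,\phi,i,0)$, where $\phi$ is sampled from $\LF^{(\alpha,i),(\beta,0)}$ and
\begin{equation}\label{eq:ab}
\alpha=Q-\frac W{2\gamma},\qquad \beta=\beta(W+2)=\gamma-\frac W\gamma .
\end{equation}
Let $\ra_\kappa(\rho_-;\rho_+)$ be the law of radial SLE with force points immediately to the left and right of its starting point. The following is~\cite[Theorem 1.1]{AY24}.

\begin{theorem}\label{thm:main}
Let $W_1,W_2,W_3>0$ satisfy $W_2+W_3=W_1+2$ and $W_1\ne\frac{\gamma^2}2$. Then
\begin{equation}\label{eq:main}
\Md_{1,1}(W_1,W_1+2)\otimes\ra_\kappa(W_3-2;W_2-2)\ \propto\ \int_0^\infty\Wd\big(\QT(W_1,W_2,W_3;\ell,\ell)\big)\,d\ell .
\end{equation}
Here the curve $\eta$ on the left runs from $0$ to $i$ and is independent of the field. On the right, the sides $a_1a_2$ and $a_1a_3$ are conformally welded by quantum length, and $(a_1,a_2,a_3)$ correspond to the points $(i,0^+,0^-)$ of $\bbH\setminus\eta$.
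\end{theorem}

As in~\cite{AY24}, we deduce this from the case of one force point.

\begin{theorem}\label{thm:base}
Theorem~\ref{thm:main} holds for $(W_1,W_2,W_3)=(W,W,2)$, for every $W>0$ with $W\neq\frac{\gamma^2}2$.
\end{theorem}

The proof rests on a match of exponents. Choose a boundary point and send it to $\infty$. As long as the target $z$ is not separated from $\infty$, radial SLE is chordal SLE weighted by a martingale~\cite{SW05}. This martingale is $|g_t'(z)|^{2-2\Delta_\alpha}$ times a function of the marked points, where $g_t$ is the Loewner map. The same power of $|g_t'(z)|$ appears when an $\alpha$-insertion at $z$, integrated over $z$, is moved by $g_t$. A formula for the law of a surface cut along part of a chordal curve thus gives such a formula for a radial curve (Proposition~\ref{prop:radial}). Theorem~\ref{thm:base} follows by letting the cut approach $z$. The same martingale turns the commutation of two chordal curves into that of two radial curves (Proposition~\ref{prop:comm}), which is what the passage to Theorem~\ref{thm:main} requires.

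The proof in~\cite{AY24} identifies the field and the curve separately. It develops a radial imaginary geometry, characterizes pairs of radial flow lines by resampling up to a spiraling rate, and finds this rate by zooming in to a quantum cone. For $W<\frac\kappa2$ it uses the welding of quantum cones, the reversibility of whole-plane SLE, a four-pointed welding from~\cite{SY23}, and a resampling characterization of the Liouville field. None of these appears below. Our welding inputs are the chordal theorems of~\cite{AHS23,ASY22} and the quantum zipper with one boundary force point~\cite{She16,Ang23}, on which~\cite{AY24} also relies. From the radial theory of~\cite{MS17} we take only the fact that radial $\SLE_\kappa(\rho)$ converges to its target.

Several ideas are borrowed. The reduction to Theorem~\ref{thm:base}, by moving a quantum disk from one side of the triangle to the other, is from~\cite{AY24}. So is the choice of the zipper as the tool for $W>\frac\kappa2$. Changing insertions in a welding identity by reweighting is a technique of~\cite{AHS24,ARS21}, and forward and reverse SLE are related through Bessel time reversal in~\cite{DMS21}. Passing from local to global commutation, with one martingale for both curves, goes back to Dub\'edat~\cite{Dub07} and Zhan; see~\cite[Section 3.2]{Zha20} for commuting radial curves. We do not treat the variant for $\kappa\in(4,8)$ in~\cite[Theorem 1.3]{AY24}.

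\medskip\noindent\textbf{Outline.}
Section~\ref{sec:sle} contains the results on SLE. Section~\ref{sec:lqg} collects the inputs from LQG and derives Theorem~\ref{thm:main} from Theorem~\ref{thm:base}. Section~\ref{sec:unzip} transfers the chordal unzipping identities to the radial setting. Sections~\ref{sec:thick} and~\ref{sec:thin} use them to prove Theorem~\ref{thm:base} for $W>\frac{\gamma^2}2$ and $W<\frac{\gamma^2}2$.

\section{Radial SLE and commutation}\label{sec:sle}
In Section~\ref{sec:sw} we recall how radial and chordal SLE are related. In Section~\ref{sec:comm} we use this to find the law of a chordal curve drawn in the complement of a radial one.

\subsection{Chordal and radial $\SLE_\kappa(\underline\rho)$}\label{sec:sw}
Chordal $\SLE_\kappa(\underline\rho)$ in $\bbH$ and radial $\SLE_\kappa(\underline\rho)$ in $\bbD$ are the Loewner chains driven by $\xi_t$ and by $e^{i\xi_t}$, where respectively
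\[
d\xi_t=\sqrt\kappa\,dB_t+\sum_j\Re\frac{\rho_j}{\xi_t-V^j_t}\,dt,\qquad
d\xi_t=\sqrt\kappa\,dB_t+\sum_j\frac{\rho_j}2\cot\frac{\xi_t-V^j_t}2\,dt .
\]
The force points $V^j_t$, respectively $e^{iV^j_t}$, follow the Loewner flow, and boundary force points keep their order. In all our applications, the partial sums of the boundary weights, counted from the tip in either direction, exceed $-2$. The driving function is then instantaneously reflected at the force points, and its drift is integrable. The chordal process with boundary force points is a continuous curve tending to $\infty$~\cite[Theorem 1.3]{MS16}. The radial process with one force point is a continuous curve converging to its target~\cite[Proposition 3.30]{MS17}.

\begin{lemma}[{\cite[Theorems 3 and 6]{SW05}}]\label{lem:sw}
Let $W>0$, $\alpha=Q-\frac W{2\gamma}$ and $\sigma=\kappa-4-W$. Consider radial SLE in $\bbH$ with target $z$ and boundary force points of total weight $W-2$. Let $T$ be the time at which $z$ is hit or separated from $\infty$. Up to time $T$, the curve is chordal SLE with the same force points and an extra force point of weight $\sigma$ at $z$. (A force point at $\infty$ exerts no force.)

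Suppose all force points are finite. List them and the tip as $\underline p=(p_j)$, give the tip the weight $\rho_j=2$, and set
\[
\cZ(z;\underline p)=(\Im z)^{\frac{\sigma^2}{8\kappa}}\prod_j|z-p_j|^{\frac{\sigma\rho_j}{2\kappa}},\qquad
M_t=|g_t'(z)|^{2-2\Delta_\alpha}\,\cZ\big(g_t(z);\underline p(t)\big),
\]
where $g_t$ is the chordal Loewner map. For each finite stopping time $\tau$, on $\{\tau<T\}$, the law of the radial curve up to $\tau$ is that of chordal $\SLE_\kappa(\underline\rho)$ weighted by $M_\tau/M_0$.
\end{lemma}
Here $M_t$ is the ratio of the martingales of~\cite[Theorem 6]{SW05} with and without the force point $z$, and we have used
\[
\frac{(8-2\kappa+\sigma)\sigma}{8\kappa}=\frac{W^2-(4-\kappa)^2}{8\kappa}=2-2\Delta_\alpha .
\]
In~\cite{SW05} the curve is stopped when it meets a force point. The proofs apply It\^o's formula to the change of coordinates and to $M_t$. Both are smooth at collisions with boundary force points, and the collision times have Lebesgue measure zero, so the computations remain valid through these collisions. Over a short time interval some boundary point is not swallowed and can be sent to $\infty$. Hence all our radial processes are continuous curves on compact time intervals.

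We write $D_t$ for the component of the complement of $\eta([0,t])$ that contains the target.

\begin{lemma}\label{lem:end}
Let $\eta$ be a radial $\SLE_\kappa(\underline\rho)$ that converges to its target.
\begin{enumerate}[(a)]
\item Suppose there is one force point, of weight $W-2$ with $0<W<\frac\kappa2$. Then for every $t$ we have $\partial D_{t'}\subset\eta([t,t'])$ for all large $t'$. In particular $D_t$ shrinks to the target.
\item Suppose an arc $I$ of the original boundary lies on $\partial D_t$ for all $t$. Map $D_t$ to $\bbH$, sending the tip to $0$ and $I$ to $[1,\infty]$. Then the image of $\eta([t,\infty])$ shrinks to $\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The angle from the tip to the force point is a reflected diffusion on $[0,2\pi]$. Near both ends it behaves like a Bessel process of dimension $1+\frac{2W}\kappa<2$, so it crosses $[0,2\pi]$ infinitely often. Each crossing swallows the whole earlier boundary.

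(b) Every path in $D_t$ from $\eta([t,\infty])$ to $I$ crosses a round annulus whose modulus tends to infinity. So the image of $\eta([t,\infty])$ is a connected set containing $0$ whose extremal distance from $[1,\infty]$ tends to infinity.
\end{proof}

\subsection{Commutation of two radial curves}\label{sec:comm}
Fix $W_1,W_2,W_3>0$ with $W_2+W_3=W_1+2$, and let $0<w<W_1\wedge W_2$. On a core with chains attached to its three vertices, let $\SLE^w$ be the law of the curve from $a_2$ to $a_1$ made of the following independent chordal curves:
\begin{itemize}
\item $\SLE_\kappa(w-2;W_2-w-2)$ in each bead at $a_2$;
\item $\SLE_\kappa(w-2;W_2-w-2,W_3-2)$ in the core, with the last force point at its third vertex;
\item $\SLE_\kappa(w-2;W_1-w-2)$ in each bead at $a_1$.
\end{itemize}
If $\eta\sim\ra_\kappa(W_3-2;W_2-2)$ runs in $\bbD$ from $1$ and converges to $0$, then $\bbD\setminus\eta$ has this shape, with $(a_1,a_2,a_3)=(0,1^+,1^-)$. The beads at $a_2$ and $a_3$ are cut off when $\eta$ hits $\partial\bbD$ on its right and left. If $\eta$ ever closes a loop around $0$, the first such loop cuts off the core and merges the two force points, and all later components are beads at $a_1$.

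\begin{proposition}\label{prop:comm}
Suppose that $\eta\sim\ra_\kappa(W_3-2;W_2-2)$ a.s.\ converges to $0$. Given $\eta$, sample $\eta'$ from $\SLE^w$ in $\bbD\setminus\eta$. Then $\eta'$ has law $\ra_\kappa(W_3+w-2;W_2-w-2)$, and it converges to $0$.
\end{proposition}

To prove this we let the two curves grow in turns. Mark five boundary points $p_1,\dots,p_5$ in counterclockwise order, all initially at $1$, with weights
\[
(\rho_1,\dots,\rho_5)=(W_3-2,\ 2,\ w-2,\ 2,\ W_2-w-2),\qquad \sum_j\rho_j=W_1 .
\]
Let $D$ be the component containing $0$ of the complement of what has been drawn. The curve $\eta$ grows from $p_2$ and $\eta'$ grows from $p_4$, each as radial SLE in $D$ with the other four points as force points. All partial sums of weights exceed $-2$, because $0<w<W_1\wedge W_2$.

When a curve cuts off a region, the marked points that it swallows jump to the pinch point. If the starting point of the other curve is among them, that region is added to the other curve's \emph{queue}. A curve crosses the regions in its queue, in order, before growing further in $D$. In each region it is a chordal SLE from the old position of its starting point to the pinch point. Its force points there are the other points that jumped, in their old positions. A \emph{state} consists of the curves drawn so far, the marked points and the queues.

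The same rules make sense with $0$ replaced by an unmarked boundary point $y$, and radial SLE by chordal SLE. We use the following result of~\cite[Theorems 1.1 and 1.5, Section 7.1]{MS16}:
\begin{equation}\label{eq:ig}
\parbox{0.85\textwidth}{\emph{Under the chordal rules, growing each curve up to a stopping time of its own gives the same law of the state in either order.}}
\end{equation}
Indeed, send $y$ to $\infty$, let $\lambda=\pi/\gamma$ and $\chi=2/\gamma-\gamma/2$, and take a Dirichlet GFF whose boundary data jump by $\lambda\rho_j$ at $p_j$. The two curves are flow lines of this field. The one starting further left has the larger angle, by $w\lambda/\chi$ or $(W_1-w)\lambda/\chi$ according to the position of $y$. The rules above give the conditional law of either flow line given an initial segment of the other, and the state is read off from the two segments and the boundary data along them.

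Fix $r,r'\in(0,1)$ and let $\eps=(r\wedge r')/10$. Let $A$ be the Markov kernel on states that advances $\eta$, by the radial rules, until it is at distance $\eps$ from its current tip or in $\ol{B(0,r)}$. Define $A'$ in the same way with $\eta'$ and $r'$.

\begin{lemma}\label{lem:comm}
We have $AA'=A'A$.
\end{lemma}
\begin{proof}
Crossing a region already in a queue does not change $D$ and is independent of the step of the other curve. We may therefore perform these crossings first. If one step ends there, the claim is clear. Otherwise both curves now grow in $D$, each within a given ball of radius $\eps$ whose center has modulus at least $10\eps$.

Choose a ray from $0$ that misses both balls and first meets $\partial D$ at an unmarked point $y$. Neither step can separate $0$ from $y$. Map $(D,y,0)$ to $(\bbH,\infty,z)$. For a later state $S$, let $g$ be the hydrodynamically normalized map from the component containing $z$ onto $\bbH$. Set $M(S)=|g'(z)|^{2-2\Delta_\alpha}\cZ(g(z);\underline p)$, where $W=W_1$ and $\underline p$ lists the images of all five points. Since $\rho_2=\rho_4=2$, this is the martingale of Lemma~\ref{lem:sw} for both curves. In either order, the radial law of the two steps is thus the chordal law weighted by $M(\text{final state})/M(\text{initial state})$. Now apply~\eqref{eq:ig}.
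\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comm}]
By Lemma~\ref{lem:comm}, $A^n(A')^m=(A')^mA^n$. By continuity, each curve reaches its circle after finitely many steps. If $\eta'$ is grown first, its law is $\ra_\kappa(W_3+w-2;W_2-w-2)$. Let $n,m\to\infty$ and then $r'\to0$. We find that, for every $r$, this is also the law of the curve $\eta'_r$ grown after $\eta$ has been run until it hits $\ol{B(0,r)}$.

It remains to let $r\to0$. The queue of $\eta_r'$ consists of the components cut off so far, other than the beads at $a_3$, and in each of them the rule agrees with $\SLE^w$. So we may take $\eta'_r=\eta'$ in these components. If $\eta$ closes a loop, then $D$ shrinks to $0$ by Lemma~\ref{lem:end}(a), and the two curves eventually agree on any given initial segment.

Otherwise, for small $r$, the rest of $\eta$ cuts off no further component. Let $F_r:\bbH\to D$ send $(0,1,\infty)$ to $(p_4,p_1,p_2)$. Let $F$ map $\bbH$ to the core and send $(0,1,\infty)$ to $(p_4,p_1,0)$. By Lemma~\ref{lem:end}(b), the image under $F_r^{-1}$ of the rest of $\eta$ shrinks to $\infty$. Thus $F_r^{-1}(0)\to\infty$, and $F_r\to F$ uniformly on bounded subsets of $\ol\bbH$. By Lemma~\ref{lem:sw}, the part of $\eta'_r$ in $D$ is the image under $F_r$ of chordal $\SLE_\kappa(w-2;W_2-w-2,W_3-2)$ with an extra force point at $F_r^{-1}(0)$. Until the curve leaves a fixed bounded set, the extra drift tends to zero uniformly. By Girsanov's theorem, we can couple $\eta_r'$ and $\eta'$ to be uniformly close on any given initial segment with probability tending to one.

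Since the law of $\eta_r'$ does not depend on $r$, it is the law of $\eta'$. The curve $\eta'$ converges to $0$ by construction.
\end{proof}

\section{Preliminaries on Liouville quantum gravity}\label{sec:lqg}
Section~\ref{sec:LF} lists the facts on Liouville fields that we need. Section~\ref{sec:weld} states the chordal welding theorems and reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:base}.

\subsection{Liouville fields and quantum disks}\label{sec:LF}
Write $|u|_+=|u|\vee1$. Let $h$ be the free boundary GFF on $\bbH$ with covariance
\[
G(u,v)=-\log|u-v|-\log|u-\bar v|+2\log|u|_++2\log|v|_+,
\]
and put $G(u,\infty)=2\log|u|_+$. Let $\LF$ be the law of $\phi=h-2Q\log|\cdot|_++\mathbf c$, with $\mathbf c$ sampled from $e^{-Qc}dc$. Denote circle and semicircle averages by $\phi_\eps(\cdot)$. To insert $(a,z)$, $(b,x)$ or $(b,\infty)$, where $z\in\bbH$ and $x\in\bbR$, we weight by
\[
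\eps^{a^2/2}e^{a\phi_\eps(z)},\qquad \eps^{b^2/4}e^{b\phi_\eps(x)/2},\qquad r^{bQ-b^2/4}e^{b\phi_r(0)/2}
\]
respectively, and let $\eps\to0$, $r\to\infty$. The resulting measure $\LF^{(a,z),(b_j,x_j)_j}$ is an explicit multiple of the law of
\[
h-2Q\log|\cdot|_++aG(\cdot,z)+\sum_j\tfrac{b_j}2G(\cdot,x_j)+\mathbf c,\qquad \mathbf c\sim e^{(a+\sum_jb_j/2-Q)c}dc .
\]
When the finite points lie in $\ol\bbD$, the multiple is
\begin{equation}\label{eq:const}
(2\Im z)^{-a^2/2}\prod_j|z-x_j|^{-ab_j}\prod_{j<k}|x_j-x_k|^{-b_jb_k/2},
\end{equation}
with products over the finite points. For a M\"obius map $f$ of $\bbH$, acting by $\phi\mapsto f\bullet\phi$,
\begin{equation}\label{eq:cov}
f_*\LF^{(a,z),(b_j,x_j)_j}=|f'(z)|^{2\Delta_a}\prod_j|f'(x_j)|^{\Delta_{b_j}}\;\LF^{(a,f(z)),(b_j,f(x_j))_j},
\end{equation}
where derivatives at $\infty$ are taken in the coordinate $-1/u$~\cite[Theorem 3.5]{HRV18}.

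A \emph{typical point} of a boundary arc is a point sampled from its quantum length measure, without normalization. The \emph{uniform embedding} of a surface with two distinguished boundary points sends them to $0$ and $\infty$ in $\bbH$, and then dilates by a factor sampled from Haar measure. We use the following standard facts.
\begin{enumerate}[(F1)]
\item For $W>\frac\kappa2$, the uniform embedding of $\Md_2(W)$ is $\propto\LF^{(\beta(W),0),(\beta(W),\infty)}$ \cite[Theorem 2.13]{AHS24}.
\item Adding a typical point $y$ to a Liouville field amounts to inserting $(\gamma,y)$ and integrating over $y$. For $W\ne\frac\kappa2$, adding a typical point to one side of $\Md_2(W)$ gives $\propto\QT(W,W,2)$; see \cite[Proposition 2.18]{AHS24} and \cite[Proposition 4.4]{AHS23}.
\item If one marked point is forgotten, $\Md_2(2;\ell,\ell')$ depends only on $\ell+\ell'$ \cite[Proposition A.8]{DMS21}.
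\item For the field $h$, the quantum area of a ball and the quantum length of an interval have all negative moments~\cite{BP24}.
\end{enumerate}

\subsection{Welding of a quantum disk with a quantum triangle}\label{sec:weld}
\begin{theorem}[{\cite[Theorem 2.2]{AHS23}, \cite[Theorem 1.1]{ASY22}}]\label{thm:chordal}
\leavevmode
\begin{enumerate}[(a)]
\item For $W>0$, an independent chordal $\SLE_\kappa(0;W-2)$ cuts $\Md_2(W+2)$ into a pair of surfaces with law $\propto\int_0^\infty\Md_2(2;\cdot,\ell)\times\Md_2(W;\ell,\cdot)\,d\ell$.
\item For $W_1,W_2,W_3,w$ as in Section~\ref{sec:comm}, an independent curve from $\SLE^w$ cuts $\QT(W_1,W_2,W_3)$ into a pair of surfaces with law $\propto\int_0^\infty\Md_2(w;\cdot,\ell)\times\QT(W_1-w,W_2-w,W_3;\ell,\cdot)\,d\ell$.
\end{enumerate}
A dot means that the length is integrated out. In both cases the decorated surface is the conformal welding of the two pieces along their sides of length $\ell$.
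\end{theorem}

Conformal weldings along $\SLE_\kappa$-type curves are unique, by conformal removability~\cite{She16,DMS21}. So~\eqref{eq:main} says that the two sides of $\eta$ carry the same length measure, and that the cut surface has law proportional to
\[
\QT^=(W_1,W_2,W_3):=\int_0^\infty\QT(W_1,W_2,W_3;\ell,\ell)\,d\ell .
\]

This is a disintegration over $\ell_{13}-\ell_{12}$ evaluated at the single value $0$, and as usual the continuous version is meant. It can be described as follows. Take finitely many smooth nonnegative bump functions in the core, each supported near an inner point of one of the two sides. Condition on everything except the coefficients of the field along these bumps. The coefficients have a continuous density, and $\ell_{13}-\ell_{12}$ is a smooth function of them without critical points, so the coarea formula defines a measure on its zero set. By Fubini's theorem this measure is unchanged when more coordinates are added. In particular it does not depend on the bumps.

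This has two consequences. First, Theorem~\ref{thm:chordal}(b) remains true on $\{\ell_{13}=\ell_{12}\}$. To see this, use a bump on the side $a_1a_3$ of the smaller core, chosen from a countable family so as to avoid the interface. Adding it changes neither the interface nor the disk. Second, in (F2) we may use as a coordinate the position of the typical point in quantum length. Writing $L,R$ for the side lengths of a disk, we get
\begin{equation}\label{eq:diag}
\QT^=(W,W,2)\ \propto\ 1_{R<L}\,\Md_2(W),
\end{equation}
where $a_3$ is placed on the side of length $L$, at distance $R$ from $a_1$.

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:base}]
Fix $W_1$. Call $W_3\in(0,W_1+2)$ \emph{good} if, with $W_2=W_1+2-W_3$, the radial curve converges to its target and~\eqref{eq:main} holds. By Theorem~\ref{thm:base}, $W_3=2$ is good.

Let $W_3$ be good and $0<w<W_1\wedge W_2$. Sample $(\phi,\eta)$ from the left side of~\eqref{eq:main}, and draw $\eta'$ from $\SLE^w$ in the complement of $\eta$. By Theorem~\ref{thm:chordal}(b), the two curves cut the surface into a pair with law
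\[
\propto\iint\Md_2(w;\ell,\ell')\times\QT(W_1-w,W_2-w,W_3;\ell',\ell)\,d\ell\,d\ell',
\]
where $\ell$ and $\ell'$ are the lengths of $\eta$ and $\eta'$. Gluing back along $\eta$ attaches the disk to the side $a_1a_3$ of the triangle. By the mirror image of Theorem~\ref{thm:chordal}(b), the surface cut along $\eta'$ alone has law $\propto\QT^=(W_1,W_2-w,W_3+w)$. The curve $\eta'$ is independent of $\phi$, and Proposition~\ref{prop:comm} gives its law. Hence $W_3+w$ is good.

By reflection, $W_3-w$ is good whenever $0<w<W_1\wedge W_3$. Finitely many such steps lead from $2$ to any point of $(0,W_1+2)$.
\end{proof}

\section{From chordal to radial unzipping}\label{sec:unzip}
In this section we find the law of a surface cut along an initial segment of the curve, first for a chordal curve and then for a radial one. From now on $W\ne\frac\kappa2$ is fixed, $\alpha$ and $\beta$ are as in~\eqref{eq:ab}, and all curves have one force point, of weight $\rho=W-2$. We use the following notation.
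\[
\begin{array}{c|c|c|c|c}
 & \text{clock} & \beta_0 & \beta_* & \mathsf B\\ \hline
W>\kappa/2 & \text{Loewner time} & -2/\gamma & \beta(W) & \text{unit mass on the empty chain}\\
W<\kappa/2 & \text{quantum length} & \gamma-2/\gamma & \beta(\kappa-W) & \Md_2(W)
\end{array}
\]

\subsection{Chordal unzipping}
A \emph{configuration} is a triple $(\phi,x,\cB)$, where $\phi$ is a field on $\bbH$, $x\ge0$, and $\cB$ is a possibly empty chain attached at $x$. Let $L_\infty$ be the quantum length of $(-\infty,0)$. Let $R$ be the length of $[0,x]$ plus the length of the side of $\cB$ that continues $[0,x]$, which we call its right side.

Run an independent chordal $\SLE_\kappa(\rho)$ from $0$ with force point $x$, up to the Loewner time $t$ at which the clock shows $s$. Let $f_t=g_t-\xi_t$. The \emph{unzipped} configuration consists of the field $f_t\bullet\phi$, the new position $x_t$ of the force point, and the chain $\cB$ extended by the components that the curve has cut off. We write $\mathsf M\,\cU_s$ for its law when the initial law is $\mathsf M$, discarding the event that the clock never reaches $s$. Set
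\begin{align*}
\Mc_0&=\LF^{(\beta,0),(\beta,\infty)}\qquad\text{(with $x=0^+$ and $\cB$ empty)},\\
\Mc&=x^{\rho/\kappa}\,\LF^{(\beta_0,0),(\beta_*,x),(\beta,\infty)}(d\phi)\,1_{x>0}\,dx\ \mathsf B(d\cB).
\end{align*}

\begin{lemma}\label{lem:chordal}
For $(\mathsf M_0,\mathsf M)=(\Mc_0,\Mc)$ we have
\begin{align}
\int_0^\infty\mathsf M_0\,\cU_s\,ds\ &\propto\ 1_{R<L_\infty}\,\mathsf M, \label{eq:occ}\\
\mathsf M\,\cU_s&=1_{s<R\wedge L_\infty}\,\mathsf M\qquad\text{if $W<\tfrac\kappa2$ and $s>0$.}\label{eq:inv}
\end{align}
\end{lemma}
\begin{proof}
Let $W>\frac\kappa2$. We use Sheffield's zipper in the following form~\cite[Theorem 1.5]{Ang23}. Sample a field from $\LF^{(\beta_0,0),(\beta_*,x),(\beta,\infty)}$, restrict to $\{R<L_\infty\}$, weld $[0,x]$ to the arc of equal length to the left of $0$, and recenter. The resulting field and curve have law $x^{\beta_*/\gamma}\,\LF^{(\beta,0),(\beta,\infty)}\times P_x$. Here $P_x$ is reverse $\SLE_\kappa$ with a force point of weight $\gamma\beta_*$ at $x$, run until the force point meets the driving function.

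Let $d=1+\frac{2W}\kappa>2$. Under $P_x$, the distance from the driving function to the force point is $\sqrt\kappa$ times a Bessel process of dimension $4-d$, run until it hits $0$. For forward $\SLE_\kappa(\rho)$ started with $x=0^+$, it is $\sqrt\kappa$ times a Bessel process of dimension $d$. Given its duration $t$, the time reversal of the first process is the bridge of the second from $0$ to $x$~\cite[Chapter XI]{RY99}. Up to constants, the duration has density $x^{d-2}t^{-d/2}e^{-x^2/2\kappa t}$ in $t$, and the second process at time $t$ has density $x^{d-1}t^{-d/2}e^{-x^2/2\kappa t}$ in $x$. Hence $\int xP_x\,dx$ is proportional to the law of $\SLE_\kappa(\rho)$ stopped at a time sampled from Lebesgue measure. Since $\rho/\kappa+\beta_*/\gamma=1$, this gives~\eqref{eq:occ}.

Let $W<\frac\kappa2$. Up to constants, $\Mc_0$ is the uniform embedding of $\Md_2(W+2)$, by (F1). Likewise $\Mc$ is the uniform embedding of $\QT(W+2,4,W)$, by~\eqref{eq:cov} and the identity $\Delta_{\beta_0}+\Delta_{\beta_*}-\Delta_\beta-1=\rho/\kappa$. Unzipping by quantum length commutes with dilations, so it suffices to compare quantum surfaces.

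By Theorem~\ref{thm:chordal}(b) with $w=2$ and (F2), the curve cuts $\QT(W+2,4,W)$ into
\[
\iiint\Md_2(2;L_\infty,\ell)\times\Md_2(W;R+\ell,\cdot)\,dL_\infty\,d\ell\,dR ,
\]
up to a constant, where the last $\ell$ units of the side of length $R+\ell$ are welded. Unzipping by $s<\ell$ replaces $(L_\infty,\ell,R)$ by $(L_\infty+s,\ell-s,R+s)$. This preserves Lebesgue measure and, by (F3), the law of the two pieces. So~\eqref{eq:inv} holds. By Theorem~\ref{thm:chordal}(a), $\Md_2(W+2)$ has the same description with $R=0$. Applying the same shift and integrating over $s=R$ gives~\eqref{eq:occ}.
\end{proof}

\subsection{Adding the bulk insertion}
Define $\Mr_0$ and $\Mr$ from $\Mc_0$ and $\Mc$ as follows: replace the insertion $(\beta,\infty)$ by $(\gamma,\infty)$, add the insertion $(\alpha,z)$, and sample $z\in\bbH$ from $\cZ(z;0,x)\,d^2z$. Configurations now include the point $z$, which moves to $f_t(z)$ under unzipping.

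\begin{proposition}\label{prop:radial}
The identities~\eqref{eq:occ} and~\eqref{eq:inv} hold for $(\mathsf M_0,\mathsf M)=(\Mr_0,\Mr)$, where $\cU_s$ now unzips a radial $\SLE_\kappa(\rho)$ with target $z$, killed when $z$ is hit or separated from $\infty$.
\end{proposition}
\begin{proof}
Fix $0<\eps<r$. For $z'$ with $\ol{B(z',\eps)}\subset\bbH\cap B(0,r)$, let $V'=B(z',\eps)\cup(\bbH\setminus\ol{B(0,r)})$ and
\[
\cE(\psi,z')=\eps^{\alpha^2/2}e^{\alpha\psi_\eps(z')}\cdot r^{(\gamma-\beta)Q-(\gamma^2-\beta^2)/4}e^{(\gamma-\beta)\psi_r(0)/2}.
\]
Let $f$ be the identity, or a deterministic centered Loewner map that sends the boundary of its hull into $(-r,r)$. Put $z=f^{-1}(z')$ and $V=f^{-1}(V')$. Let $\mathfrak h$ be the bounded harmonic extension of $\phi|_{\bbH\setminus V}$ to $V$, with Neumann conditions on $\bbR$. By the Markov property of the GFF, on functions of $\phi|_{\bbH\setminus V}$ the insertions $(\alpha,z)$ and $(b,\infty)$ act as the weights
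\[
\big(\eps/|f'(z)|\big)^{\alpha^2/2}e^{\alpha\mathfrak h(z)}\qquad\text{and}\qquad r^{bQ-b^2/4}e^{b\mathfrak h(\infty)/2}.
\]
Here $\eps/|f'(z)|$ is the conformal radius of $V$ at $z$, and we have used $f'(\infty)=1$. Moreover $\mathfrak h(z)=(f\bullet\phi)_\eps(z')+Q\log|f'(z)|$ and $\mathfrak h(\infty)=(f\bullet\phi)_r(0)$. Therefore
\begin{equation}\label{eq:girsanov}
\cE(f\bullet\phi,f(z))\,\LF^{\dots,(\beta,\infty)}=|f'(z)|^{-2\Delta_\alpha}\,\LF^{\dots,(\gamma,\infty),(\alpha,z)}\quad\text{on functions of }\phi|_{\bbH\setminus V},
\end{equation}
where the dots stand for insertions outside $\ol V$.

If $\ol V$ lies in a deterministic relatively open set $O\subset\ol\bbH$, the same Gaussian computation holds conditionally on $\phi|_{\bbH\setminus O}$. On the event that the hull at clock time $s$ avoids $\ol O$, the map $f_t$ and the new beads are determined by the curve and $\phi|_{\bbH\setminus O}$. Partitioning according to a countable family of sets $O$, we see that for fixed $z$ we may take $f=f_t$ in~\eqref{eq:girsanov}.

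Now let $F\ge0$ be a function of $z'$ and of the unzipped configuration, which depends on the field only outside $V'$. Assume that $F$ vanishes unless $z'$ is as above, $x<r$, and the length of $(-r,0)$ exceeds the unzipped length, namely $R$ in~\eqref{eq:occ} and $s$ in~\eqref{eq:inv}. This ensures that $f_t$ sends the boundary of its hull into $(-r,r)$. Evaluate both sides of the chordal identity on
\[
\int\cE(\cdot,z')\,\cZ(z';0,x)\,F\,d^2z' .
\]
On the right side, \eqref{eq:girsanov} with $f=\mathrm{id}$ turns $\Mc$ into $\Mr$. On the left side, substitute $z'=f_t(z)$, with Jacobian $|f_t'(z)|^2$, and apply~\eqref{eq:girsanov} with $f=f_t$. The field acquires the new insertions, and on $\{t<T\}$ the curve is weighted by
\[
|f_t'(z)|^{2-2\Delta_\alpha}\,\cZ(f_t(z);0,x_t)=\cZ(z;0,x_0)\,\frac{M_t}{M_0}.
\]
Given the field, $t$ is a stopping time for the curve. By Lemma~\ref{lem:sw}, we obtain the radial identity tested against $F$. Finally let $\eps\to0$ and $r\to\infty$.
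\end{proof}

The proof also shows that, until the killing time, the curve and the field near it are absolutely continuous with respect to their chordal counterparts. In particular, the two sides of the curve have the same finite length measure up to any earlier time.

We next check that $\infty$ is only a typical point. For $W<\frac\kappa2$, let $\sN$ be the law of the surface $(\bbH,\phi,i,0,x)$ under
\[
|x|^{\rho/\kappa}\,\cZ(i;0,x)\,\LF^{(\alpha,i),(\beta_0,0),(\beta_*,x)}(d\phi)\,dx,\qquad x\in\bbR .
\]
This measure is invariant under reflection.

\begin{lemma}\label{lem:typical}
Up to a constant, $\Mr_0$ is the uniform embedding of $\Md_{1,1}(W,W+2)$ with a typical boundary point sent to $\infty$. For $W<\frac\kappa2$, $\Mr$ is in the same way the uniform embedding of $\sN\times\Md_2(W)$, with a typical point of the arc running clockwise from $0$ to $x$.
\end{lemma}
\begin{proof}
A M\"obius map satisfies $|f(u)-f(v)|^2=|f'(u)f'(v)|\,|u-v|^2$ and $\Im f(z)=|f'(z)|\Im z$. So it multiplies $|x-\xi|^{\rho/\kappa}\cZ(z;\xi,x)$ by powers of $|f'(\xi)|$, $|f'(x)|$ and $|f'(z)|$, with exponents
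\[
\frac{\rho+\sigma}{2\kappa}=\Delta_{\gamma-2/\gamma}-1,\qquad \frac{\rho(2+\sigma)}{4\kappa}=\Delta_{\beta_*}-1,\qquad \frac{\sigma(\sigma+4+2\rho)}{8\kappa}=2\Delta_\alpha-2 .
\]
By~\eqref{eq:cov} and $\Delta_\gamma=1$, for $W<\frac\kappa2$ the measure
\[
|x-\xi|^{\rho/\kappa}\cZ(z;\xi,x)\,\LF^{(\alpha,z),(\beta_0,\xi),(\beta_*,x),(\gamma,y)}\,d\xi\,dx\,dy\,d^2z
\]
is M\"obius invariant. It is therefore the product of Haar measure and a measure on quantum surfaces. Restrict it to $\xi,x,y$ in counterclockwise order. Fixing $(\xi,z)=(0,i)$ gives $\sN$ with a typical point, by (F2). Fixing $(\xi,y)=(0,\infty)$ gives the uniform embedding of the same surface, and this is $\Mr$ without its chain. For $\Mr_0$, argue in the same way with $\cZ(z;\xi,\xi)$, whose exponent at $\xi$ is $\sigma W/4\kappa=\Delta_\beta-1$.
\end{proof}

\section{Theorem~\ref{thm:base} for $W>\frac{\gamma^2}2$}\label{sec:thick}
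In this section the curve is simple and does not return to the boundary, so it never separates $z$ from $\infty$. As it approaches $z$, the insertions at the tip and at $z$ merge into a boundary insertion of size $\beta_0+2\alpha=\beta(W)$. We show that this is the first vertex of the cut surface.

Let $\sQ$ be the law of a sample from $\Md_{1,1}(W,W+2)$ with a typical boundary point $\infty$ and an independent radial $\SLE_\kappa(\rho)$. After unzipping to time $t$, dilate so that the force point is at $1$. Call the resulting field $\psi^t$, the bulk point $\zeta_t=f_t(z)/x_t$, and the remaining curve $\eta^t$. Let $\psi^{\mathrm{cut}}$ be the field of the fully cut surface, with $(z,0^+,\infty)$ sent to $(0,1,\infty)$. Set
\[
\sP_0=\LF^{(\beta(W),0),(\beta(W),1),(\gamma,\infty)} .
\]

\begin{proposition}\label{prop:thick}
The law of $\psi^{\mathrm{cut}}$ under $\sQ$ is $\propto1_{R<L_\infty}\sP_0$.
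\end{proposition}
\begin{proof}
\textbf{Step 1: Changing the clock.}
Let $\omega(\zeta)=-\arg(1-\zeta)\in(0,\pi)$ and $\omega_t=\omega(\zeta_t)$. Loewner's equation gives
\[
\frac{d\omega_t}{dt}=-\frac{2\Im\zeta_t}{x_t^2|\zeta_t|^2}.
\]
By Lemma~\ref{lem:end}(b), $\eta^t$ shrinks to $\{0\}$, so $\omega_t$ decreases to $0$.

Let $\sP_\zeta$ be the law of $\psi+\alpha(G(\cdot,\zeta)-G(\cdot,0))$ for $\psi\sim\sP_0$. It is a multiple of $\LF^{(\beta_0,0),(\beta_*,1),(\gamma,\infty),(\alpha,\zeta)}$. Weight both sides of the radial identity~\eqref{eq:occ} by $|d\omega_t/dt|$. They become dilation invariant, so we may fix $x=1$. By Lemma~\ref{lem:typical}, for all $\Phi\ge0$,
\begin{equation}\label{eq:omega}
\sQ\Big[\int\Phi(\psi^t,\zeta_t)\,|d\omega_t|\Big]=\int_\bbH m(\zeta)\,\sP_\zeta\big[\Phi(\psi,\zeta);R<L_\infty\big]\,d^2\zeta .
\end{equation}
By~\eqref{eq:const}, for $|\zeta|\le\frac12$ the density satisfies
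\[
m(\zeta)\le C\,\frac{\Im\zeta}{|\zeta|^2}\cdot(\Im\zeta)^{\frac{\sigma^2}{8\kappa}}|\zeta|^{\frac\sigma\kappa}\cdot(\Im\zeta)^{-\frac{\alpha^2}2}|\zeta|^{\frac{2\alpha}\gamma}
=C\,(\Im\zeta)^{\frac{2W}\kappa-1}|\zeta|^{-\frac{2W}\kappa}=:\ol m(\zeta).
\]
The function $\ol m$ is homogeneous of degree $-1$. Since $2W>\kappa$, it is integrable on the strip $\{0<\Im\zeta<2\}$.

\medskip\noindent\textbf{Step 2: Sampling a time near the end.}
Let $F(\psi)=k((\psi,\varphi_1),\dots,(\psi,\varphi_n))$, where $k\ge0$ is continuous with compact support, $\varphi_j\in C_c^\infty(\bbH)$ and $\int\varphi_1=1$. For $r<\frac12$, set
\[
Y_{\eps,r}=\frac1\eps\int1\{\omega_t<\eps,\ \eta^t\subset B(0,r)\}\,|d\omega_t| .
\]
Then $Y_{\eps,r}\le1$, and a.e.\ $Y_{\eps,r}=1$ for small $\eps$. By Fatou's lemma, $\sQ[F(\psi^{\mathrm{cut}})Y_{\eps,r}]\to\sQ[F(\psi^{\mathrm{cut}})]$ in $[0,\infty]$ as $\eps\to0$.

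Let $E_\zeta$ denote expectation over a radial $\SLE_\kappa(\rho)$ curve $\eta$ from $0$ to $\zeta$ with force point $1$. Let $f_\eta:\bbH\setminus\eta\to\bbH$ send $(\zeta,1,\infty)$ to $(0,1,\infty)$. By~\eqref{eq:omega} and the Markov property of the curve,
\begin{equation}\label{eq:window}
\sQ[F(\psi^{\mathrm{cut}})Y_{\eps,r}]=\frac1\eps\int_{\omega(\zeta)<\eps}m(\zeta)\,E_\zeta\big[1_{\eta\subset B(0,r)}\,J(\zeta,\eta)\big]\,d^2\zeta,
\end{equation}
where $J(\zeta,\eta)=\sP_\zeta[F(f_\eta\bullet\psi);R<L_\infty]$. Only points with $|\zeta|<\frac12$ and $\Im\zeta<2\eps$ contribute. After the substitution $\zeta=\eps u$, the measure $\eps^{-1}m(\zeta)\,d^2\zeta$ on these points is dominated by the finite measure $\ol m(u)1_{\Im u<2}\,d^2u$. In particular, the value $c_{\eps,r}$ of the right side of~\eqref{eq:window} with $J$ replaced by $1$ is bounded uniformly in $\eps$ and $r$.

\medskip\noindent\textbf{Step 3: Passing to the limit.}
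We claim that $J$ is bounded for small $r$, and that for each fixed $u\in\bbH$,
\begin{equation}\label{eq:J}
\lim_{r\to0}\ \limsup_{\eps\to0}\ \sup_{\eta\subset B(0,r)}\big|J(\eps u,\eta)-\sP_0[F;R<L_\infty]\big|=0 .
\end{equation}
As $r\to0$, the map $f_\eta$ tends to the identity and $G(\cdot,\zeta)-G(\cdot,0)$ tends to zero, locally uniformly in $\bbH$ and uniformly in $\eta$ and $\zeta$. This gives the convergence of the factor $F$. Also, $|(f_\eta\bullet\psi,\varphi_1)-\mathbf c|$ is bounded, uniformly in $\eta$ and $\zeta$, by a function of $h$ with Gaussian tails. As $k$ has compact support, this gives an integrable dominating function.

For the indicator, note that adding $\alpha(G(\cdot,\eps u)-G(\cdot,0))$ multiplies the length measure at $v\in\bbR$ by $(|v|/|v-\eps u|)^{\gamma\alpha}$. This factor tends to $1$ and is at most $C_u\big(1+|v|^{\gamma\alpha}1_{|v|<1}\big)$. The bound is integrable for the length measure of $\psi\sim\sP_0$, because multiplying by $|v|^{\gamma\alpha}$ changes the insertion at $0$ to $\beta_0<Q$. So $R$ and $L_\infty$ converge. Since $\sP_0[R=L_\infty]=0$, the claim follows by dominated convergence.

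By~\eqref{eq:J}, the right side of~\eqref{eq:window} is $c_{\eps,r}\sP_0[F;R<L_\infty]+o(1)$ as $\eps\to0$ and then $r\to0$. Passing to subsequences gives $c<\infty$, independent of $F$, with $\sQ[F(\psi^{\mathrm{cut}})]=c\,\sP_0[F;R<L_\infty]$. These test functions determine the law, and $c>0$ because $\sQ\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base} for $W>\frac{\gamma^2}2$]
By (F2), $1_{R<L_\infty}\sP_0$ describes $1_{R<L}\Md_2(W)$ with a typical point on the last $L-R$ units of its longer side. The two sides of $\eta$ have equal lengths, so this arc is the boundary of the uncut surface. Weight both measures in Proposition~\ref{prop:thick} by $1/(L-R)$, forget the typical point, and apply~\eqref{eq:diag}.
\end{proof}

\section{Theorem~\ref{thm:base} for $W<\frac{\gamma^2}2$}\label{sec:thin}
In this section the curve separates every boundary point from the target, so we apply Proposition~\ref{prop:radial} repeatedly, with a new point at $\infty$ each time. In the end the chain of beads is the whole cut surface.

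A configuration now consists of a \emph{main} quantum surface, with a bulk point, a tip and a force point, together with a chain attached at the force point. No point $\infty$ is marked. For a cut point $q$ of the chain, including its two ends, let $L_q$ and $R_q$ be the boundary lengths from the tip to $q$, going clockwise and counterclockwise. Write $(L_0,R_0)$ for these lengths when $q$ is the force point, and $(L,R)$ when $q$ is the far end.

Let $\cU_s$ unzip a radial $\SLE_\kappa(\rho)$ by quantum length $s$. This adds $s$ to every $L_q$ and $R_q$, and creates new cut points. We kill the process if the two sides of the curve cease to have the same finite length measure before the target is reached; we will see that this does not happen. Regard $\Md_{1,1}=\Md_{1,1}(W,W+2)$ as a law on configurations with $R=0$ and an empty chain.

\begin{proposition}\label{prop:thin}
We have $\displaystyle\int_0^\infty\Md_{1,1}\,\cU_s\,ds\ \propto\ 1_{R<L}\,\big(\sN\times\Md_2(W)\big)$.
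\end{proposition}
\begin{proof}
Call the left side $\sO$. By Lemma~\ref{lem:typical}, the point $\infty$ in Proposition~\ref{prop:radial} is a typical point of the arc of length $L_0$. The points of that arc which survive the unzipping are exactly the points of the new arc whose distance from the tip exceeds the unzipped length. So forgetting $\infty$ weights both sides of~\eqref{eq:occ} by $(L_0-R)_+$, and both sides of~\eqref{eq:inv} by $(L_0-s)_+$. We divide by these weights, and use also the mirror image of~\eqref{eq:inv}. For a suitable multiple $\sN'$ of $\sN\times\Md_2(W)$, we get
\begin{align}
\sO&=\sN' &&\text{on }\{L_0>R\},\label{eq:start}\\
\sN'\,\cU_s&=1_{s<L\wedge R}\,\sN' &&\text{on }\{L_0\vee R_0>s\}.\label{eq:step}
\end{align}

Let $\delta=\inf_q|L_q-R_q|$. Then $\delta\le L_0\vee R_0$, and $\delta$ can only decrease under unzipping. Fix $s>0$ and let $E_n=\{\delta>s,\ R<L,\ R\le ns\}$. On $E_1$ we have $R_0\le R\le s$, hence $L_0>s\ge R$, and so $\sO=\sN'$ by~\eqref{eq:start}. A configuration in $E_{n+1}$ can arise under $\cU_s$ only from one in $E_n$. If $\sO=\sN'$ on $E_n$, then on $E_{n+1}\cap\{R>s\}$ we have
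\[
\sO=\sO\,\cU_s=\sN'\,\cU_s=\sN' .
\]
The first equality holds because $R$ is the elapsed time, and the last is~\eqref{eq:step}. By induction, and letting $s\to0$, we get $\sO=\sN'$ on $\{\delta>0,\ R<L\}$.

The measure $\sO$ is carried by $\{R<L\}$, so it remains to show that $\delta>0$ a.e.\ for both measures. Under $\sO$, embed the uncut surface in $\bbD$. Then $|L_q-R_q|$ is the perimeter of $D_t$ at the time $t$ when $q$ was created. At that time $\partial D_t$ consists of an arc of $\eta$ and at most one arc of $\partial\bbD$, and it surrounds the current main surface. Arcs with diameter bounded below have quantum length bounded below, so $\delta>0$.

Under $\sN'$, the function $q\mapsto(L_q-R_q)-(L_0-R_0)$ depends only on the chain. It is the sum of its jumps, which are absolutely summable, so its closed range has Lebesgue measure zero. The variable $L_0-R_0$ is independent of the chain, and adding a bump function to the field shows that its law is absolutely continuous. Again $\delta>0$.
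\end{proof}

The killing cannot occur at the start of the curve, by the remark after Proposition~\ref{prop:radial}. Nor can it occur at a later finite Loewner time $t_*$. Indeed, by Proposition~\ref{prop:thin} that remark applies afresh at almost every earlier quantum time, and from a time close enough to $t_*$ some boundary arc survives beyond $t_*$.

Let $\sQ$ now be the law of a sample from $\Md_{1,1}$ with an independent radial $\SLE_\kappa(\rho)$. Let $\ell_\partial$ be the boundary length of the sample, which equals $L-R$ at all times. For a chain $\cB$, let $\Theta(\cB)$ be its left length minus its right length.

\begin{lemma}\label{lem:finite}
Let $I\subset(0,\infty)$ be a compact interval of positive length. Then $\sQ[\ell_\partial\in I]$ and $\Md_2(W)[\Theta\in I]$ are positive and finite. Moreover, $\sQ$-a.e.\ the curve has finite total quantum length.
\end{lemma}
\begin{proof}
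Let $\nu=1-\frac{2W}\kappa\in(0,1)$. Under $\Md_{1,1}$ the constant $\mathbf c$ has density $e^{\gamma\nu c/2}$. So $\sQ[\ell_\partial\in I]$ is a multiple of the moment of order $-\nu$ of the boundary length at $\mathbf c=0$, which is finite by (F4).

By scaling and symmetry, the law of the difference of side lengths under $\Md_2(\kappa-W)$ is $\propto|v|^{-1-\nu}dv$. So the law of $\Theta$ under $\Md_2(W)$ is a multiple of the potential measure of a symmetric $\nu$-stable process, which is $\propto|v|^{\nu-1}dv$. In particular $\sup_{v}\Md_2(W)[v+\Theta\in I]<\infty$.

Under $\sN$, the constant $\mathbf c$ has density $e^{\gamma c/2}$, and the density of $x$ is integrable. Indeed, by~\eqref{eq:const} it has the exponent $\frac\rho\kappa-\frac{\beta_0\beta_*}2=\frac{W(4-\kappa)}{2\kappa}-1$ at $0$, and by M\"obius invariance it is $O(x^{-2})$ at $\infty$. Applying (F4) to the area of a fixed ball away from $i$ gives $\sN[\mathrm{area}<1]<\infty$. By Proposition~\ref{prop:thin},
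\[
\sQ\Big[1_{\ell_\partial\in I}\int1\{\text{the main surface at time $s$ has area}<1\}\,ds\Big]\le C\,\sN[\mathrm{area}<1]\,\sup_v\Md_2(W)[v+\Theta\in I]<\infty .
\]
The area of the main surface tends to zero, by Lemma~\ref{lem:end}(a) and $\alpha<Q$. So the curve has finite length after some finite Loewner time, and hence finite total length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base} for $W<\frac{\gamma^2}2$]
Let $S$ be the total length of the curve, $\cB_s$ the chain at time $s<S$, and $\cB$ the union of these chains. By Lemmas~\ref{lem:end}(a) and~\ref{lem:finite}, $\cB$ is the whole cut surface, its perimeter is finite, and $L_0+R_0\to0$ as $s\uparrow S$. Thus $\Theta(\cB_s)=\ell_\partial-(L_0-R_0)$ tends to $\Theta(\cB)=\ell_\partial$.

Fix $r>0$. Let $F=k(\Theta)F_0$, where $k\ge0$ is continuous with compact support in $(r,\infty)$, and $F_0\ge0$ is a bounded measurable function of the ordered list of beads with perimeter above some positive threshold. If $F(\cB_s)>0$ and $L_0+R_0<r$, then $R<L$. So Proposition~\ref{prop:thin} and the Markov property of the curve give
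\begin{equation}\label{eq:last}
\sQ\Big[\frac1\eps\int_{(S-\eps)_+}^SF(\cB_s)\,1_{L_0+R_0<r}\,ds\Big]=c_{\eps,r}\,\Md_2(W)[F].
\end{equation}
The constant $c_{\eps,r}\in[0,\infty]$ does not depend on $F$, because $S-s$ and $L_0+R_0$ are determined by the main surface and the remaining curve.

The quantity in brackets is bounded, and it vanishes unless $\ell_\partial$ lies in a fixed compact subset of $(0,\infty)$. It tends to $F(\cB)$ as $\eps\to0$, since only finitely many beads exceed the threshold. By Lemma~\ref{lem:finite} and dominated convergence, the left side of~\eqref{eq:last} tends to $\sQ[F(\cB)]$. Taking $F_0=1$ shows that $c_{\eps,r}$ has a limit $c_r\in(0,\infty)$. Hence the law of $\cB$ equals $c_r\Md_2(W)$ on $\{\Theta>r\}$. These events are nested, so $c_r$ does not depend on $r$. The cut surface therefore has law $\propto1_{R<L}\Md_2(W)$, and~\eqref{eq:diag} completes the proof.
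\end{proof}

\end{document}
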